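\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Loc}{\mathrm{Loc}}
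\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{Calabi--Yau Cyclic Covers of Ball Type over Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu and Zheng classified the Calabi--Yau triple covers of $(\PP^1)^n$, branched along simple normal crossing divisors, whose Hodge structures are of ball type. We extend the classification to cyclic covers of any degree, with any branching weights, of an arbitrary Fano manifold. Our assumption is that the log canonical class is ample and that the base-point-free components of the branch divisor define a finite birational morphism. We show that the base must be a product of projective spaces, one of which may be blown up along a linear subspace, and that ball type then amounts to the emptiness of certain adjoint linear systems. For equal weights we list all cases. The assumption is automatic on rational homogeneous spaces, and for equal weights it is not needed in dimension at most three.
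\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{section: introduction}
Many moduli spaces are uniformized by complex hyperbolic balls through the periods of cyclic covers. The model is the work of Deligne and Mostow \cite{DM} on weighted points on $\PP^1$. Families of Calabi--Yau varieties with this property were studied by Rohde \cite{Roh}, by Sheng, Xu and Zuo \cite{SXZ}, and by Yu and Zheng \cite{YZ}. The last paper sets up the problem for covers of a general base, and classifies the examples on $(\PP^1)^n$ and on $\PP^3$. In this paper the base is not fixed in advance, and we determine it together with the branch divisor.

Let $Z$ be a complex projective manifold of dimension $n$, and let $D=D_1+\cdots+D_m$ be a simple normal crossing divisor with irreducible components $D_j=\{f_j=0\}$. Put $L_j=\calO(D_j)$. We call $T=(L_1,\dots,L_m)$ the partition and the $L_j$ its parts. Suppose that
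\[
dL=w_1L_1+\cdots+w_mL_m,\qquad 0<w_j<d,
\]
for a line bundle $L$ and integers $d,w_j$. Let $\pi\colon Y\to Z$ be the normalization of the cover $t^d=\prod f_j^{w_j}$, and let $\chi$ be the character by which $\mu_d$ acts on the summand $L^{-1}$ of $\pi_*\calO_Y$. The cover is of \emph{Calabi--Yau type} if
\[
K_Z+D=L.
\]
Then $h^{n,0}_\chi(Y)=1$, and $Y$ has trivial canonical sheaf if every $w_j$ divides $d$. We say that $T$ is of \emph{ball type} if $H^n_\chi(Y,\CC)=H^{n,0}_\chi\oplus H^{n-1,1}_\chi$. The period domain is then a ball of dimension $h^{n-1,1}_\chi$.

For $Z=\PP^1$ these are the Deligne--Mostow data $\mu_j=1-w_j/d$. The setting of \cite{YZ} is that of \emph{equal weights}, by which we mean that $d\ge3$ and all $w_j=1$, so that $-K_Z=(d-1)L$. The following results for equal weights are known.

\begin{ex}[Sheng--Xu--Zuo]
The cover of $\PP^{2d-3}$ of degree $d$ branched along $2d$ hyperplanes is of ball type \cite{SXZ}.
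\end{ex}

\begin{ex}[Yu--Zheng]
\label{example: YZ}
Let $Z=(\PP^1)^n$ and $d=3$. Then $T$ is of ball type if and only if every part has at most two nonzero entries and every sum of two parts has at most three. These partitions all come from dimension at most $4$ by half-twists, and they are listed in the main theorem of \cite{YZ}; see \cite[Theorems 1.4 and 3.11]{YZ}. The case $Z=\PP^3$ is treated in \cite[\S3.5]{YZ}.
\end{ex}

Let $J$ be the set of indices $j$ for which $|L_j|$ is base-point-free. For a sequence $I=(j_1,\dots,j_c)$ in $J$, with repetitions allowed, write $|I|=c$ and $L_I=L_{j_1}+\cdots+L_{j_c}$.

\begin{cond}
\label{condition}
The manifold $Z$ is Fano, $L$ is ample, and the morphism $Z\to\prod_{j\in J}|L_j|^\vee$ is finite and birational onto its image.
\end{cond}

For a cover of Calabi--Yau type, this holds whenever $Z$ is embedded in a product of projective spaces so that the $D_j$ are cut out by hypersurfaces. In particular it holds for every partition on a rational homogeneous space. Our main result is the following.

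\begin{thm}
\label{theorem: main}
For a cover of Calabi--Yau type satisfying Condition \ref{condition}, with arbitrary degree and weights, the following are equivalent.
\begin{enumerate}
\item $T$ is of ball type.
\item $h^{n-2,2}_\chi(Y)=0$.
\item Both of the following hold:
\begin{enumerate}
\item[(a)] $Z$ is a product of projective spaces, at most one of which is blown up along a linear subspace;
\item[(b)] $H^0(Z,K_Z+L+L_I)=0$ whenever $|I|\le n-2$.
\end{enumerate}
\end{enumerate}
\end{thm}

Thus products of projective spaces are the only rational homogeneous spaces that carry a partition of ball type. For $(\PP^1)^n$ with equal weights, (b) says that no $n-2$ parts involve all $n$ factors, and this recovers Example \ref{example: YZ}.

To list the cases with equal weights, we use the half-twist of \cite{YZ} in every degree.

\begin{defn}
The \emph{half-twist} of a partition with equal weights on $Z$ is the partition on $Z\times\PP^{d-2}$ formed by its pullback and $d$ hyperplanes of the second factor.
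\end{defn}

On the blowup of a projective space along a linear subspace, let $\xi$ be the pullback of the hyperplane class, $E$ the exceptional divisor, and $h=\xi-E$. Let $B_d$ be the blowup of $\PP^{2d-3}$ along $\PP^{d-3}$.

\begin{thm}
\label{theorem: list}
Consider a cover of Calabi--Yau type with equal weights of a Fano manifold $Z$ of dimension $n$. If $n\ge4$, assume Condition \ref{condition}. Then $T$ is of ball type if and only if it is obtained from an entry of the following table by refinements and half-twists.
\begin{center}
\normalfont
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $Z$ & $T$ & Dimension of the ball\\\hline
any & $\PP^{d-2}$ & $d$ hyperplanes & $0$\\\hline
any & $\PP^{2d-3}$ & $2d$ hyperplanes & $2d-3$\\\hline
any & $B_d$ & $d$ copies of $\xi$ and $d$ copies of $h$ & $2d-3$\\\hline
$3$ & $(\PP^1)^n$, $2\le n\le4$ & those of Example \ref{example: YZ} & at most $9$\\\hline
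$3$ & $B_3$ & $(\xi,\xi,\xi,3h)$ & $6$\\\hline
$3$ & $B_3$ & $(E,\xi,\xi,4h)$ & $8$\\\hline
$4$ & $\PP^2$ & $(4)$ & $6$\\\hline
$5$ & $\PP^3$ & $(2,2,1)$ & $6$\\\hline
\end{tabular}
\end{center}
\end{thm}

The point of the theorem is that the list is complete. Different entries may give birational covers, as the second and third rows do. We do not know whether Condition \ref{condition} can be removed from Theorem \ref{theorem: list} when $n\ge4$.

The proof in \cite{YZ} compares a Betti number with the number of moduli, and this requires knowing $Z$. Our approach rests on a monotonicity property instead. The largest $q$ with $h^{n-q,q}_\chi\ne0$ does not increase when the cover is restricted to a general member of $|L_j|$; see Theorem \ref{theorem: level}. The idea is that the cohomology of the cover is a middle convolution, in the sense of Katz \cite{Ka1}, of the cohomology of the members of a pencil. The Hodge theory of this operation is due to Dettweiler and Sabbah \cite{DS}, and we prove directly the one inequality that we need.

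By monotonicity, ball type forces every general complete intersection surface of the $|L_j|$ to have an empty adjoint system. This gives many families of rational curves of degree one on $Z$. We determine $Z$ from them by the methods of Occhetta \cite{Occ} and Andreatta--Chierici--Occhetta \cite{ACO}. The manifolds $B_d\times(\PP^{d-2})^t$ also appear in Fujita's work on the Mukai conjecture \cite{Fuj}. Condition (b) is an analogue of the conditions of degree and mixed degree at most one for lattice polytopes \cite{BN,Nil}.

The paper has three further sections. We prove the monotonicity in \S\ref{section: level} and determine the base in \S\ref{section: base}. In \S\ref{section: main} we prove that (a) and (b) are sufficient and derive the table.

\section{Hodge Level of Slices}
\label{section: level}

In this section we drop the Calabi--Yau assumption, since it does not pass to hypersurfaces.

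\subsection{Cyclic Covers}
Let $X$ be a connected projective manifold of dimension $n$. Let $D=\sum D_j$ be a simple normal crossing divisor, where the $D_j$ are smooth but may be empty or disconnected. Suppose $dL=\sum w_jL_j$ as above, with $L$ ample, and let $Y$ be the cyclic cover. The $\chi$-eigensheaf of the cover is a rank-one local system $\LL$ on the affine variety $U=X\setminus D$.

A rank-one local system of finite order with nontrivial monodromy around every component of a normal crossing divisor satisfies $j_!\LL=Rj_*\LL$, where $j$ is the open inclusion. Up to shift this is the intersection complex, so the decomposition theorem \cite{BBD,Sai} applies to its proper direct images.

In particular $H^i_\chi(Y,\CC)=H^i_c(U,\LL)=H^i(U,\LL)$, and this vanishes for $i\neq n$. By \cite{EV} and \cite[Lemma 1.2]{Ara},
\begin{equation}
\label{equation: hodge}
H^{p,q}_\chi(Y)=H^q(X,\Omega^p_X(\log D)\otimes L^{-1}).
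\end{equation}
The Hodge numbers are therefore Euler characteristics up to sign, and they do not depend on the choice of the $D_j$ in their linear systems. We define the \emph{level}
\[
\ell(X)=\max\{q : h^{n-q,q}_\chi(Y)\ne0\}.
\]

\begin{lem}
\label{lemma: low}
Suppose $\ell(X)\le1$. If $n\ge2$, then $H^0(X,K_X+L)=0$. If $n=3$, then $\chi(X,\Omega^1_X\otimes L^{-1})\le0$.
\end{lem}
\begin{proof}
The space $H^0(K_X+L)$ is dual to $H^{0,n}_\chi$. If $n=3$, the residue sequence and Kodaira vanishing give
\[
0=h^{1,2}_\chi=\chi(X,\Omega^1_X\otimes L^{-1})+\sum_jh^0(D_j,K_{D_j}+L).\qedhere
\]
\end{proof}

\begin{defn}
Suppose we are given base-point-free subspaces $V_j\subset H^0(X,L_j)$ for $j$ in a set $J$. A \emph{slice} of $X$ is a connected component of the common zero locus of general elements of $V_{j_1},\dots,V_{j_c}$, for some sequence in $J$. The sequence may be empty, and may have repetitions.

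We call $X$ \emph{admissible} if $H^0(X,K_X+D-L)\ne0$, the morphism $\phi=(\phi_j)_{j\in J}$ defined by the $V_j$ is finite and birational onto its image, and $f_j$ is a general element of $V_j$ for each $j\in J$.
\end{defn}

Slices are taken transversal to $D$, and we restrict $D$, $L$ and the $V_j$ to them. They can be taken to meet any given dense open subset of $X$. By this and adjunction, a slice of an admissible manifold is admissible.

\subsection{Irreducibility}
Let $X$ be admissible. Put $V=\bigoplus_{j\in J}V_j$ and $v=\dim V$. We keep $D_j$ fixed for $j\notin J$. Each $f\in V$ then gives an open set $U_f\subset X$ with a local system $\LL_f$. The next proof is a topological form of the second moment method of \cite{Ka2}.

\begin{prop}
\label{proposition: irreducible}
The spaces $H^n_c(U_f,\LL_f)$ form an irreducible local system on a dense open subset of $V$. The locus of $f\in V$ with $H^{n+1}_c(U_f,\LL_f)\ne0$ has codimension at least $2$.
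\end{prop}
\begin{proof}
As the $V_j$ have no base points, the universal divisor in $X\times V$ has normal crossings. Let $p\colon\calU\to V$ be its complement and $\LL$ the universal local system. Then $\calF=Rp_!\LL$ is a direct sum of shifted simple perverse sheaves, and its Verdier dual is $Rp_!\LL^\vee[2n+2v]$. Verdier duality and the K\"unneth formula give
\begin{equation}
\label{equation: end}
\Hom(\calF,\calF)^\vee=H_c^{2n+2v}(\calU\times_V\calU,\ \LL\boxtimes\LL^\vee).
\end{equation}

Project $\calU\times_V\calU$ to $X\times X$. A nonempty fiber, over $(x,y)$, is the product of the sets $\{f_j\in V_j : f_j(x)f_j(y)\ne0\}$. If $\phi_j(x)\ne\phi_j(y)$, the $j$-th set is the product of $(\CC^\times)^2$ with an affine space, and the local system is nontrivial on it. Such a fiber has no cohomology with compact support.

So \eqref{equation: end} can be computed on the preimage of $\{(x,y) : \phi(x)=\phi(y)\}$. Since $\phi$ is finite and birational, this preimage has dimension $n+v$ and exactly one component of that dimension. Hence $\dim\Hom(\calF,\calF)\le1$, and $\calF$ has at most one summand.

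The general stalk of $\calF$ is nonzero and lies in degree $n$. Therefore $\calF[n+v]$ is the intersection complex of an irreducible local system on a dense open subset of $V$. The second assertion is the support condition for intersection complexes.
\end{proof}

\subsection{Monotonicity of the Level}

\begin{thm}
\label{theorem: level}
If $X$ is admissible, then $\ell(X')\le\ell(X)$ for every slice $X'$ of $X$.
\end{thm}
\begin{proof}
By induction it suffices to treat the components of $\{g=0\}$ for a general $g\in V_j$, say with $j=1$. We may assume $\dim V_1\ge2$. Let $q$ be the largest level of these components, and suppose that $q>\ell(X)$.

Blow up $\{f_1=g=0\}$ to obtain a morphism $\psi=f_1/g\colon\widetilde X\to\PP^1$. Let $D'$ be the sum of the exceptional divisor and the preimages of the $D_j$ with $j\ne1$. The monodromy of $\LL$ is nontrivial around every component of $D'$. Let $\Delta\subset\PP^1$ be the finite set of critical values of $\psi$ on the strata of $(\widetilde X,D')$. It contains neither $0$ nor $\infty$.

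On $C=\PP^1\setminus(\Delta\cup\{0\})$, the spaces $H^{n-1}(U\cap\psi^{-1}(s),\LL)$ form a polarized complex variation of Hodge structures $\VV$. Its last nonzero Hodge bundle is $\calH^{n-1-q,q}$. Since $0\notin\Delta$, its monodromy at $0$ is the scalar by which $\LL$ turns around $D_1$, and this is not $1$. Writing $j$ for the inclusion of $C$, we get $H^0(\PP^1,j_*\VV)=H^2(\PP^1,j_*\VV)=0$. By the decomposition theorem \cite{Sai}, the Hodge structure $H^1(\PP^1,j_*\VV)$ is a subquotient of $H^n(U,\LL)$. Hence
\begin{equation}
\label{equation: types}
H^1(\PP^1,j_*\VV)^{n-q',q'}=0\qquad\text{for } q'\ge q.
\end{equation}

We first show that $\calH^{n-1-q,q}$ is flat. By Zucker \cite{Zuc}, $j_*\VV$ is resolved by a two-term complex of vector bundles on $\PP^1$ that extends the de Rham complex on $C$. It is filtered by the subbundles extending the Hodge filtration, and its spectral sequence degenerates at $E_1$. Near $0$ it is the logarithmic de Rham complex of the canonical extension. The piece $\Gr_F^{n-q}$ is a map of vector bundles $\theta\colon\calA\to\calB$ that extends the Higgs field
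\[
\calH^{n-q,q-1}\to\calH^{n-1-q,q}\otimes\Omega^1_C.
\]
By \eqref{equation: types} this piece has no hypercohomology, so $\theta$ is bijective on $H^0$ and on $H^1$.

The residue of the connection at $0$ is a scalar, so it preserves the Hodge filtration. Thus $\theta$ vanishes at $0$. Every section of $\calB$ therefore vanishes at $0$, and $H^1(\calA)\to H^1(\calA(1))$ is injective. As bundles on $\PP^1$ split, this forces $H^0(\calB)=0$ and $H^1(\calA)=0$. So $\calA$ and $\calB$ are both acyclic, that is, sums of copies of $\calO(-1)$. A map between such bundles that vanishes at a point is zero.

Hence $F^{n-q}$ is a flat subbundle. Its orthogonal complement $\calH^{n-1-q,q}$ defines a direct summand $\WW$ of $\VV$, of rank $r>0$. The Hodge types of $H^1(\PP^1,j_*\WW)$ are $(n-q,q)$ and $(n-q-1,q+1)$, so this space is zero by \eqref{equation: types}. For $t\in\Delta$ put $r_t=r-\dim(j_*\WW)_t$. The Euler characteristic of $j_*\WW$ is zero, which means that
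\[
\sum_{t\in\Delta}r_t=r.
\]

Choose $t\in\Delta$ with $r_t>0$, and let $f'\in V$ be obtained by replacing $f_1$ with $f_1-tg$. On $U\cap U_{f'}$ we have $\LL_{f'}=\LL\otimes\psi^*\KK$, where $\KK$ is a rank-one local system on $\PP^1\setminus\{0,t\}$. The local system $\WW\otimes\KK$ extends across $0$. On $\PP^1\setminus\{t\}$, the sheaf $j_*(\WW\otimes\KK)$ has compactly supported Euler characteristic
\[
r-\sum_{t'\in\Delta\setminus\{t\}}r_{t'}=r_t>0.
\]
Its $H^0_c$ is zero, so its $H^2_c$ is not.

Now $U_{f'}$ is the complement of $D'$ in $\psi^{-1}(\PP^1\setminus\{t\})$, and $\LL_{f'}$ has nontrivial monodromy around every component of $D'$. By the decomposition theorem, $j_*(\WW\otimes\KK)[1-n]$ is a direct summand of $R\psi_!\LL_{f'}$. Thus $H^{n+1}_c(U_{f'},\LL_{f'})\ne0$. But $f'$ lies on a general affine line of direction $g$ in $V$, and such a line misses any given subset of codimension $2$. This contradicts Proposition \ref{proposition: irreducible}.
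\end{proof}

\begin{cor}
\label{corollary: adjoint}
If $X$ is admissible and $\ell(X)\le1$, then $H^0(X,K_X+L+L_I)=0$ for $|I|\le n-2$.
\end{cor}
\begin{proof}
We use induction on $|I|$. The case $|I|=0$ is Lemma \ref{lemma: low}. Write $L_I=L_{I'}+L_j$, and let $H$ be the zero locus of a general element of $V_j$. Its components have level at most $1$ by Theorem \ref{theorem: level}. So the outer terms of the exact sequence
\[
H^0(X,K_X+L+L_{I'})\to H^0(X,K_X+L+L_I)\to H^0(H,K_H+L+L_{I'})
\]
vanish by induction.
\end{proof}

\section{Structure of the Base}
\label{section: base}

This section uses no Hodge theory. We prove the following statement.

\begin{thm}
\label{theorem: base}
Let $Z$ be a Fano manifold and $L$ an ample line bundle. Let $V_j\subset H^0(Z,L_j)$, $j\in J$, be base-point-free subspaces with $\sum_{j\in J} L_j$ ample. Suppose that
\begin{enumerate}
\item[(S2)] $H^0(S,K_S+L)=0$ for every slice $S$ of dimension $2$;
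\item[(S3)] $\chi(X,\Omega^1_X\otimes L^{-1})\le0$ for every slice $X$ of dimension $3$.
\end{enumerate}
Then $Z$ is a product of projective spaces, at most one of which is blown up along a linear subspace.
\end{thm}

A \emph{line} will mean a rational curve $C$ with $L\cdot C=1$. We write $\kappa$ for the Iitaka dimension.

\subsection{Surfaces and Threefolds}

\begin{lem}
\label{lemma: surface}
Let $L$ be ample on a smooth projective surface $S$ with $H^0(K_S+L)=0$. Then either $(S,L)\cong(\PP^2,\calO(2))$, or $S$ is covered by lines on which $K_S+L$ is negative. In both cases $K_S+L$ is not pseudoeffective.
\end{lem}
\begin{proof}
If $K_S+L$ were nef, it would have a section \cite[Theorem 3.1]{Kaw}. So it is negative on an extremal rational curve $C$, and $-K_S\cdot C>L\cdot C\ge1$. Thus either $S=\PP^2$ with $\deg L\le2$, or $C$ is a fiber of a $\PP^1$-bundle with $L\cdot C=1$.
\end{proof}

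\begin{lem}
\label{lemma: veronese}
In the setting of Theorem \ref{theorem: base}, let $X$ be a slice of dimension $c\ge2$ whose two-dimensional slices are all isomorphic to $(\PP^2,\calO(2))$. Then $(X,L)\cong(\PP^c,\calO(2))$.
\end{lem}
\begin{proof}
By induction we may assume that $c\ge3$ and that all slices of codimension one in $X$ are $(\PP^{c-1},\calO(2))$. Let $H$ be one of the nontrivial $L_j|_X$, with corresponding slice $P$. If $H|_P$ were trivial, then $\kappa(H)=1$. A slice given by some $L_{j'}$ that is nontrivial on $P$ would then map onto a curve, which is impossible. So $H|_P$ is ample, $H$ is big, and $P\in|H|$.

Let $H'$ be another nontrivial $L_j|_X$, with slice $P'$. Choose $\lambda$ so that $N=H'-\lambda H$ is numerically trivial on $P$. Since $\dim P\cap P'\ge1$, it is also numerically trivial on $P'$. Hence $NHL^{c-2}=N^2L^{c-2}=0$, and $N\equiv0$ by the Hodge index theorem.

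So all $L_j|_X$ are proportional, and $P$ is an ample divisor. The Lefschetz theorem gives $\Pic(X)=\Pic(P)$. By adjunction $X$ is Fano of index at least $c+1$. By the theorem of Kobayashi and Ochiai, $X=\PP^c$ and $P$ is a hyperplane.
\end{proof}

\begin{lem}
\label{lemma: threefold}
Let $X$ be a Fano threefold with $-K_X=rL$ and $r\ge2$. If $\chi(X,\Omega^1_X\otimes L^{-1})\le0$, then $X$ is $\PP^3$, $B_3$ or $(\PP^1)^3$.
\end{lem}
\begin{proof}
Let $e(X)$ be the topological Euler characteristic. By Riemann--Roch,
\[
\chi(X,\Omega^1_X\otimes L^{-1})=1+\frac{18}{r}-\frac{e(X)}2-\frac{r^2-r+2}{4}L^3.
\]
This equals $1$ for the quadric, and $10-L^3-e(X)/2$ for $r=2$. By the classification \cite{IP}, the remaining threefolds are the del Pezzo threefolds with $L^3\le5$, for which $e(X)\le4$, and the flag variety, for which $L^3=e(X)=6$. The value is positive in each case.
\end{proof}

\subsection{Families of Lines}
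In this subsection $Z$ is a Fano manifold of dimension $n$. For the sake of an induction, we allow $L$ to be a $\QQ$-divisor of degree at least $1$ on every rational curve. Recall that every nef class on $Z$ defines a contraction, and that every line through a general point is free.

A \emph{free class} is the numerical class $\gamma$ of a free line. Put $k(\gamma)=-K_Z\cdot\gamma-1\ge1$. For each free class we fix the family of deformations of a free line in it. This family is unsplit and covers $Z$. For a subvariety $P\subset Z$, let $\Loc_\gamma(P)$ be the union of the members that meet $P$, and let $N(P)\subset N_1(Z)$ be the span of the curves in $P$. We use three known results.
\begin{enumerate}
\item[(R1)] The set $\Loc_\gamma(P)$ is closed. Every curve in it is numerically an effective rational $1$-cycle on $P$ plus a rational multiple of $\gamma$. If $\gamma\notin N(P)$, its dimension is at least $\dim P+k(\gamma)$ \cite[Lemmas 5.1 and 5.4]{ACO}.
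\item[(R2)] A projective manifold of dimension $\sum k_i$ with numerically independent unsplit covering families of anticanonical degrees $k_i+1$ is isomorphic to $\prod\PP^{k_i}$ \cite{Occ}.
\item[(R3)] An elementary contraction of a manifold, of length $k+1$ and with all fibers of dimension $k$, is a $\PP^k$-bundle over a manifold \cite[Theorem 1.3]{HN}.
\end{enumerate}

\begin{lem}
\label{lemma: dual}
Let $\gamma_1,\dots,\gamma_s$ be linearly independent free classes. There are effective divisors $\Sigma_i$ with $\Sigma_i\cdot\gamma_i>0$ and $\Sigma_i\cdot\gamma_l=0$ for $l\ne i$.
\end{lem}
\begin{proof}
By \cite[IV.4.16]{Kol}, some dense open subset of $Z$ has a proper morphism whose fibers are the equivalence classes for chains of lines in the families $l\ne i$. By (R1) it does not contract a general line of the $i$-th family. Let $\Sigma_i$ be the closure of the preimage of a general hyperplane section of the target.
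\end{proof}

\begin{prop}
\label{proposition: bundles}
Let $P\subset Z$ be an irreducible subvariety, and let $\gamma_1,\dots,\gamma_s$ be free classes that are linearly independent modulo $N(P)$. Put $k_i=k(\gamma_i)$ and suppose $\dim P+\sum k_i=n$. Then
\[
Z\cong W_1\times_W\cdots\times_WW_s,
\]
where $W$ is a manifold and $W_i\to W$ is a $\PP^{k_i}$-bundle. The map $P\to W$ is finite and surjective, and $\gamma_i$ is the class of a line in the $i$-th factor of a fiber.
\end{prop}
\begin{proof}
Apply (R1) $s$ times. It shows that every point is joined to $P$ by a chain of lines, and that every curve has class $y+\sum a_i\gamma_i$ with $y$ effective on $P$. The linear form $y+\sum a_i\gamma_i\mapsto L\cdot y$ is therefore nef. Its contraction $\psi\colon Z\to W$ contracts exactly the curves in the span of the $\gamma_i$. So $P\to W$ is finite and surjective. A general fiber of $\psi$ has dimension $\sum k_i$, and it is $\prod\PP^{k_i}$ by (R2).

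Let $s=1$. A fiber of $\psi$ is a finite union of sets $\Loc_{\gamma_1}(x)$ with $x\in P$. So each of its components meets $P$ in a nonempty finite set, and has dimension at most $n-\dim P=k_1$. The length of $\psi$ is $k_1+1$, and (R3) applies.

Let $s>1$. Starting from $P$ and using $\gamma_2,\dots,\gamma_s$, (R1) gives a subvariety of dimension $n-k_1$ whose curves do not span $\gamma_1$. By the case $s=1$, the contraction of $\gamma_1$ is a $\PP^{k_1}$-bundle $p\colon Z\to Z'$. The manifold $Z'$ is Fano \cite[Corollary 2.9]{KMM}. Define $L'$ by
\[
p^*L'\equiv L+\frac{K_{Z/Z'}}{k_1+1}.
\]
Over the normalization of a rational curve $C\subset Z'$, the bundle has a section $\widetilde C$ with $K_{Z/Z'}\cdot\widetilde C\ge0$. Hence $L'\cdot C\ge L\cdot\widetilde C\ge1$.

On a general fiber of $\psi$, the map $p$ forgets the first factor. So $p_*\gamma_2,\dots,p_*\gamma_s$ are free classes on $(Z',L')$ with the same numbers $k_i$. By induction, applied to $p(P)$, we get $Z'=W_2\times_W\cdots\times_WW_s$. Exchanging the indices $1$ and $2$ gives the bundle $W_1$, which is the contraction of $\gamma_2,\dots,\gamma_s$. The map $Z\to W_1\times_WZ'$ is birational and contracts no curve, so it is an isomorphism.
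\end{proof}

\begin{cor}
\label{corollary: split}
Let $H$ be nef and $\gamma$ a free class with $H\cdot\gamma>0$ and $\kappa(H)=k(\gamma)=k$. Then $Z\cong G\times\PP^k$, where $G$ is a general fiber of the contraction $\Phi$ defined by $H$.
\end{cor}
\begin{proof}
Proposition \ref{proposition: bundles} with $P=G$ gives a $\PP^k$-bundle $p\colon Z\to W$ that is finite on $G$. Write $\lambda H\equiv-K_{Z/W}+p^*N$ with $\lambda>0$. We have $H^{k+1}\equiv0$, and $p_*(K_{Z/W}^{k+1})\equiv0$ holds for any projective bundle. Hence $N\equiv0$.

So $K_G-p^*K_W=K_{Z/W}|_G$ is numerically trivial, and $G\to W$ is \'etale. As $W$ is Fano, it is an isomorphism. Then $(p,\Phi)\colon Z\to W\times\Phi(Z)$ is finite and birational, hence an isomorphism.
\end{proof}

We also need an elementary fact. Consider a fiber product of bundles $\PP(\calE_i)$ over $\PP^1$, where $\PP$ denotes quotients of rank one. Normalize each $\calE_i$ so that its smallest summand is $\calO$, and let $\xi_i$ be the tautological classes, which are nef. Let $\gamma_i$ be the class of a line in the $i$-th factor of a fiber. The irreducible curves on which all $\xi_i$ vanish are sections, all of the same class $\sigma$. An irreducible curve $C$ of degree $t$ over $\PP^1$ has class
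\begin{equation}
\label{equation: scroll}
C\equiv t\sigma+\sum_i(\xi_i\cdot C)\gamma_i.
\end{equation}

\subsection{Proof of Theorem \ref{theorem: base}}
We argue by induction on $n=\dim Z$.

Choose free classes $\gamma_i$ and line bundles $H_i\in\{L_j\}_{j\in J}$ recursively. Among the free classes on which $H_1,\dots,H_{i-1}$ vanish, let $\gamma_i$ have the largest value $k_i=k(\gamma_i)$. Then choose $H_i$ with $H_i\cdot\gamma_i>0$. The matrix $(H_i\cdot\gamma_l)$ is triangular, so the $\gamma_i$ are independent and the process stops after $s\ge0$ steps. Let $\Gamma\subset N_1(Z)$ be their span, and put $M=\sum k_iH_i$.

For a free class $\gamma$, the first index $i$ with $H_i\cdot\gamma>0$ satisfies $k_i\ge k(\gamma)$. Hence
\begin{equation}
\label{equation: greedy}
(K_Z+L+M)\cdot\gamma\ge0\qquad\text{for every free class }\gamma.
\end{equation}

For each $i$ take $k_i$ general divisors in the given system of $H_i$. Their total intersection is nonempty. Indeed, for any point $x_0$, the set $\Loc_{\gamma_1}(x_0)$ has dimension at least $k_1$ and $H_1$ is ample on it. So it meets the first $k_1$ divisors at some point $x_1$. These divisors contain $\Loc_{\gamma_2}(x_1)$, which meets the next $k_2$ divisors, and so on. We obtain a slice $X$ of dimension $c=n-\sum k_i$.

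If $c=0$, then $Z=\prod\PP^{k_i}$ by (R2). Three cases remain.

\medskip\noindent\emph{Case 1: $c=1$ and $\Gamma\ne N_1(Z)$.}
Apply Proposition \ref{proposition: bundles} to a curve whose class is not in $\Gamma$. Then $Z$ is a fiber product of bundles $\PP(\calE_i)$ over $\PP^1$. With the normalization above,
\[
0<-K_Z\cdot\sigma=2-\sum\deg\calE_i.
\]
So all $\calE_i$ are trivial, except possibly one that equals $\calO^{k_i}\oplus\calO(1)$. The projectivization of such a bundle, over any projective space, is the blowup of a projective space along a linear subspace. Thus $Z$ has the required form.

\medskip\noindent\emph{Case 2: $c\ge2$.}
A two-dimensional slice $S$ of $X$ passes through a general point of $Z$, and $K_S-(K_Z+M)|_S$ is nef. By \eqref{equation: greedy}, $S$ is not covered by lines on which $K_S+L$ is negative. By (S2) and Lemmas \ref{lemma: surface} and \ref{lemma: veronese}, we get $(X,L)\cong(\PP^c,\calO(2))$.

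Let $\delta$ be the class of a linear $\PP^1\subset X$. Then $(K_Z+L+M)\cdot\delta=1-c<0$. We may assume that $X$ lies in none of the divisors $\Sigma_i$ of Lemma \ref{lemma: dual}, so that $\Sigma_i\cdot\delta\ge0$. If $\delta$ were in $\Gamma$, it would thus be a nonnegative combination of the $\gamma_i$, contrary to \eqref{equation: greedy}.

So Proposition \ref{proposition: bundles} applies to $P=X$, and gives $\psi\colon Z\to W$. A manifold that is a finite image of $\PP^c$ is isomorphic to $\PP^c$, by Lazarsfeld \cite{Laz}. Hence $W=\PP^c$ and $W_i=\PP(\calE_i)$ for vector bundles $\calE_i$.

Write $\psi^*\calO(1)|_X=\calO(a)$. We claim that $a=1$. Let $C\subset X$ be an irreducible curve lying over a linear $\PP^1\subset W$, with degree $t$. Then $a$ divides $t$, and \eqref{equation: scroll} gives
\[
\frac{2t}{a}=L\cdot C\ge t+\sum\xi_i\cdot C.
\]
If $a\ge2$, all $\xi_i\cdot C$ vanish. Then $C$ is a section and $t=1$, a contradiction.

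So $X$ is a section of $\psi$. Its normal bundle $\bigoplus H_i|_X^{\oplus k_i}$ is the direct sum of the normal bundles $N_i$ of the induced sections of the $W_i$. By the Krull--Schmidt theorem, each $N_i$ is a sum of line bundles of nonnegative degree. The section gives an exact sequence
\[
0\to N_i^\vee(b_i)\to\calE_i\to\calO(b_i)\to0,
\]
which splits because $c\ge2$. So $\calE_i$ is a sum of line bundles, the largest being $\calO(b_i)$. Normalize the smallest to be $\calO$. Then $\delta=\sigma+\sum b_i\gamma_i$, and $L\cdot\delta=2$ gives $\sum b_i\le1$.

If all $b_i=0$, then $Z$ is a product of projective spaces. Otherwise a single $\calE_i$ is nontrivial, and it equals $\calO^u\oplus\calO(1)^{k_i+1-u}$ with $u\le k_i$. The normal bundle of $X$ then has exactly $u$ summands of positive degree. Since $H_i\cdot\delta\ge H_i\cdot\gamma_i>0$, we get $u=k_i$. Thus $Z$ has the required form.

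\medskip\noindent\emph{Case 3: $c=1$ and $\Gamma=N_1(Z)$.}
Omit one divisor of class $H_i$ in the definition of $X$. This gives a surface $S$ with $K_S+L=N|_S$, where $N=K_Z+L+M-H_i$. If $N\cdot\gamma_l\ge0$ for all $l$, then $N$ is numerically a nonnegative combination of the $\Sigma_l$, which contradicts (S2) and Lemma \ref{lemma: surface}. For $l\ne i$ we do have $N\cdot\gamma_l\ge0$. Hence $N\cdot\gamma_i<0$, that is,
\[
(k_i-1)H_i\cdot\gamma_i+\sum_{l\ne i}k_l\,H_l\cdot\gamma_i\le k_i-1.
\]
Put $a_i=H_i\cdot\gamma_i$. We conclude that $H_l\cdot\gamma_i=0$ for $l\ne i$, and that $a_i=1$ unless $k_i=1$. Consequently
\begin{equation}
\label{equation: classes}
L\equiv\sum_i\frac{H_i}{a_i},\qquad -K_Z\equiv\sum_i(k_i+1)\frac{H_i}{a_i}.
\end{equation}

For $A\subset\{1,\dots,s\}$, let $\Phi_A$ be the contraction defined by $\sum_{i\in A}H_i$. If $l\notin A$, it contracts each $\Loc_{\gamma_l}(x)$. So adding $l$ to $A$ raises $\dim\Phi_A(Z)$ by at least $k_l$.

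If $\kappa(H_i)=k_i$ for some $i$, then $Z\cong G\times\PP^{k_i}$ by Corollary \ref{corollary: split}. Here $G$ is Fano and is a slice of $Z$, so the theorem follows by induction. We assume instead that $\kappa(H_i)>k_i$ for all $i$, and derive a contradiction. Since $n=1+\sum k_i$, we have
\begin{equation}
\label{equation: dimensions}
\dim\Phi_A(Z)=1+\sum_{i\in A}k_i\qquad\text{for all }A\ne\emptyset.
\end{equation}

Suppose $s\ge3$. A general fiber $G$ of $\Phi_{\{1\}}$ has dimension $n-k_1-1$. By (R1), $\Loc_{\gamma_1}(G)$ has a component $\Sigma$ of dimension at least $n-1$. For $l\ge2$, let $A$ be the complement of $\{1,l\}$, which is nonempty. The map $\Phi_A$ contracts $\gamma_1$ and $\gamma_l$, and $G$ is a union of sets $\Loc_{\gamma_l}(x)$. By \eqref{equation: dimensions},
\[
\dim\Phi_A(\Sigma)\le\dim\Phi_A(G)\le n-k_1-k_l-1<\dim\Phi_A(Z).
\]
So $\Sigma$ is a divisor, and it misses the general lines of the families $1$ and $l$. This holds for every $l$, so $\Sigma\equiv0$, which is absurd.

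Suppose $s=1$. Then $Z$ has Picard number one and $-K_Z=nL$ with $n\ge2$. This is impossible for $n=2$. For $n\ge3$ we have $H_1=L$, and a three-dimensional slice has anticanonical class $3L$. This contradicts (S3) and Lemma \ref{lemma: threefold}.

Suppose $s=2$. By \eqref{equation: dimensions} we have $\kappa(H_i)=k_i+1$, and both $H_1^{k_1+1}H_2^{k_2}$ and $H_1^{k_1}H_2^{k_2+1}$ are positive. Cutting by $k_i-1$ divisors of class $H_i$ for $i=1,2$ gives a connected threefold $X'$ on which both $H_i$ have Iitaka dimension $2$. By \eqref{equation: classes}, $-K_{X'}=2L$ and $H_1+H_2$ is ample. There is no such pair of nef classes on $\PP^3$ or $B_3$. By (S3) and Lemma \ref{lemma: threefold}, $X'=(\PP^1)^3$.

Each $H_i|_{X'}$ has two nonzero entries, so the two have a nonzero entry in a common position. Since $L|_{X'}=\calO(1,1,1)$, \eqref{equation: classes} forces $a_1,a_2\ge2$. Hence $k_1=k_2=1$ and $Z=X'$. But $Z$ has Picard number $2$. This contradiction completes the proof.\qed

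\section{Main Calculation}
\label{section: main}

\subsection{The Toric Case}
Consider a cover of Calabi--Yau type of a manifold $Z$ as in Theorem \ref{theorem: main}(a). Then $Z$ is toric, and every prime divisor other than the pullback of $E$ is base-point-free. We have $-K_Z\equiv\sum(1-w_j/d)L_j$, and $-K_Z-\mu E$ is ample for $0\le\mu<1$. So $\sum_{j\in J}L_j$ is ample, and the $|L_j|$ together embed $Z$. In particular Condition \ref{condition} holds as soon as $L$ is ample.

\begin{prop}
\label{proposition: sufficient}
If $L$ is ample and (a) and (b) hold, then $T$ is of ball type.
\end{prop}
\begin{proof}
Call a submanifold $X\subset Z$ \emph{good} if $\Omega^p_X\otimes L\otimes L_I$ has no cohomology whenever $|I|\le p-2$.

We first show that $Z$ is good. Let $N=L+L_I$, which is ample. By \cite{Dan}, $\Omega^p_Z\otimes N$ has no higher cohomology, and it has a nonzero section exactly when the polytope of $N$ has a lattice point in the relative interior of a face of dimension at least $p$. Such a point gives a member of $|N|$ that contains all but at most $n-p$ of the invariant prime divisors.

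Each invariant prime divisor lies in a member of some $|L_j|$ with $j\in J$, because the sum of the polytopes of these $L_j$ has full dimension. Adding at most $n-p$ such members, we find that $K_Z+L+L_{I'}$ is effective for some $I'$ with $|I'|\le|I|+n-p$. By (b), this is impossible if $|I|\le p-2$. So $Z$ is good. The pullback of $E$ is good as well, since its polytopes are facets of those of $Z$.

Next let $X$ be good, and let $H\subset X$ be a smooth divisor of class $L_j$ with $j\in J$. Tensor the exact sequences
\begin{gather*}
0\to\Omega^{p+1}_X\to\Omega^{p+1}_X(\log H)\to\Omega^p_H\to0,\\
0\to\Omega^{p+1}_X(\log H)\to\Omega^{p+1}_X\otimes L_j\to\Omega^{p+1}_H\otimes L_j\to0
\end{gather*}
with $L\otimes L_I$. Descending induction on $p$ shows that $H$ is good.

Hence every intersection of components of $D$ is good. The resolution
\[
0\to\Omega^q_Z(\log D)(-D)\to\Omega^q_Z\to\bigoplus_j\Omega^q_{D_j}\to\bigoplus_{i<j}\Omega^q_{D_i\cap D_j}\to\cdots
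\]
shows that $\Omega^q_Z(\log D)(-D)\otimes L$ has no cohomology for $q\ge2$. By \eqref{equation: hodge} and Serre duality, $H^{n-q,q}_\chi(Y)=0$ for $q\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
The Hodge numbers do not depend on the choice of $D$. So we may take $f_j$ general in $V_j=H^0(Z,L_j)$ for $j\in J$, and then $Z$ is admissible.

Clearly (1) implies (2). If (2) holds, then $F^{n-1}=F^{n-2}$ is a nonzero flat subbundle by Griffiths transversality. By Proposition \ref{proposition: irreducible} it is the whole bundle, which gives (1).

Assume (1). Corollary \ref{corollary: adjoint} gives (b). Theorem \ref{theorem: level} and Lemma \ref{lemma: low} give (S2) and (S3), so Theorem \ref{theorem: base} gives (a). Finally, (3) implies (1) by Proposition \ref{proposition: sufficient}.
\end{proof}

The dimension of the ball is computed as in \cite[Theorem 2.5]{YZ}. By \eqref{equation: hodge} we have $H^{n-1,i}_\chi=H^i(Z,\calT_Z(-\log D))$, which vanishes for $i=0$. The manifolds in (a) satisfy $H^1(Z,\calT_Z)=0$. Hence
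\begin{equation}
\label{equation: ball}
h^{n-1,1}_\chi=\sum_j\dim|L_j|-\dim\Aut(Z).
\end{equation}

\begin{ex}
Let $Z=\PP^2\times\PP^1$ and $T=(\calO(2,0),\calO(1,1),\calO(1,2))$. Take $d=6$, weights $(1,2,2)$ and $L=\calO(1,1)$. Then $K_Z+L=\calO(-2,-1)$, and (b) holds. The covers are Calabi--Yau threefolds of ball type, with a ball of dimension $7$.
\end{ex}

\subsection{Equal Weights}

\begin{proof}[Proof of Theorem \ref{theorem: list}]
Put $k=d-2\ge1$. Then $-K_Z=(k+1)L$, and $L$ is ample.

If $T$ is of ball type, then $Z$ is as in (a). For $n\le2$ this is clear. For $n=3$ it follows from Lemmas \ref{lemma: low} and \ref{lemma: threefold}, which do not use Condition \ref{condition}. For $n\ge4$ it follows from Theorem \ref{theorem: main}. So we may assume (a). Then Condition \ref{condition} holds, and we must decide when $L_I-kL$ is not effective for all $I$ with $|I|\le n-2$.

We define a function $\tau$ on nef classes as a sum over the factors of $Z$. A projective space on which $L=\calO(a)$ has dimension $(k+1)a-1$, and we put
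\[
\tau(\calO(u))=\max(0,\ ka-u).
\]
A blowup on which $L=x\xi+yh$ has dimension $(k+1)(x+y)-1$, where $x,y\ge1$, and we put
\[
\tau(u\xi+vh)=\max(0,\ kx-u,\ k(x+y)-u-v).
\]
Then $N-kL$ is effective if and only if $\tau(N)=0$. If $\tau(N)>0$, adding a suitable $L_j$ with $j\in J$ lowers $\tau$. So (b) is equivalent to
\begin{equation}
\label{equation: excess}
\epsilon(I):=n-|I|-\tau(L_I)\le1\qquad\text{for all }I.
\end{equation}

A factor contributes $a-1$, respectively $x+y-1$, to $\epsilon(\emptyset)$. So \eqref{equation: excess} forces $Z=(\PP^k)^t\times Z'$, where $Z'$ is a point, $\PP^{2d-3}$ or $B_d$.

Suppose that $Z'$ is not a point. Then $\epsilon(\emptyset)=1$, so we need $\tau(L_j)\ge\tau(0)-1$ for all $j\in J$. This means that each such part comes from a single factor, and is a hyperplane class, $\xi$ or $h$, or else $vh$ with $k=1$. Here we use that an irreducible divisor on $\PP^1$ has degree one. Conversely, adding such a class to any nef class lowers $\tau$ by at most one, so \eqref{equation: excess} holds.

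On $B_d$ the total class is $d\xi+dh=E+(d-1)\xi+(d+1)h$. We thus obtain exactly the half-twists of the refinements of the entries on $\PP^{2d-3}$ and $B_d$.

Now suppose $Z=(\PP^k)^t$. If $L_I=\calO(u_1,\dots,u_t)$, then
\[
\epsilon(I)=\sum_i\min(k,u_i)-|I|.
\]
For $k=1$, \eqref{equation: excess} says that any $c$ parts involve at most $c+1$ factors. It suffices to require this for $c=1,2$, which is the condition of Example \ref{example: YZ}.

Let $k\ge2$. A part with two nonzero entries, taken twice, gives $\epsilon\ge2$. So every part comes from one factor. A part of degree $u\ge2$, taken once and then twice, gives $\min(k,u)\le2$ and $\min(k,2u)\le3$. Thus $k=2$, or $k=3$ and $u=2$. Two such parts on different factors give $\epsilon\ge2$.

The partitions that remain satisfy \eqref{equation: excess}. They are the half-twists of the refinements of the first entry and of the last two entries of the table. The dimensions of the balls follow from \eqref{equation: ball}.
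\end{proof}

\end{document}
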